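\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\dnu}{\int\!\frac{d\nu}{2\pi}\,}

\begin{document}

\title{Large-N Baryons, Chiral Loops to All Orders, and\\
the Limits of the Constituent Quark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The baryon axial current is studied at every loop order in the heavy
baryon theory with one-meson vertices. One loop is known to cost a factor
$1/N$ and two loops a factor $1/N^2$, and it has been stated that $L$
loops cost $1/N^L$. Here that rule is disproved and replaced. Every loop
order is suppressed by at least $1/N$, even with baryon mass splittings.
For degenerate baryons every even order is suppressed by at least
$1/N^2$. With three flavors the full $1/N$ correction is summed in closed
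form, and it contains a nonzero term at every odd order. With two flavors
the rule holds through three loops and fails at four. The terms that
break the rule have no counterpart in the constituent quark model.
\end{abstract}

\section{Introduction}

Does each additional meson loop cost a baryon another power of $1/N$?
Individual diagrams are no guide. The axial coupling is of order $N$ and
the decay constant $f$ is of order $\sqrt N$ \cite{witten}, so an
$L$-loop diagram can be $N^L$ times as large as the tree-level current.

Dashen, Jenkins and Manohar \cite{dm,djm1} showed that the one-loop
diagrams combine into a double commutator, which is $1/N$ times the
tree-level value. Keaton \cite{keaton} added up the two-loop diagrams for
degenerate baryons and found a suppression by $1/N^2$. He also observed
that, with the leading vertex, both corrections act on one quark at a
time, as in the chiral quark model \cite{mg}. These results suggested
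that $L$ loops are suppressed by $1/N^L$, and this is stated as the
general rule in Refs.\ \cite{fhjm,jenkins}.

The one-loop calculation has since been extended to include the baryon
mass splittings and the higher operators in the current
\cite{fhjm,fh,goity}. Lam and Liu \cite{lamliu} proved the large-$N$
cancellations for tree diagrams with any number of mesons, and left loop
diagrams as an open problem. Semiclassical methods sum graphs with any
number of loops at leading order in $1/N$ \cite{dhm}. None of this work
determines the size of the $L$-loop correction once the leading terms
have cancelled.

This paper treats the class of diagrams summed in Ref.\ \cite{keaton} for
all $L$. At least $L+1$ powers of $N$ always cancel. For three flavors
and odd $L$, no further cancellation takes place. For degenerate baryons
of fixed spin and the leading vertex, the $L$-loop correction to the
isovector current is at most of order $N^{-p}$ times the tree value,
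where $p$ is as follows:
\begin{center}
\begin{tabular}{l|ccccccc|l}
$L$ & 1&2&3&4&5&6&7& all $L$\\ \hline
three flavors &{\bf 1}&2&{\bf 1}&2&{\bf 1}&2&{\bf 1}& {\bf 1} (odd), 2 (even)\\
two flavors &{\bf 1}&2&3&{\bf 2}&3&4&3& $L-2\lfloor (L-1)/3\rfloor$
\end{tabular}
\end{center}
For the bold entries the coefficient is calculated and is not zero. In
particular, the three-flavor $1/N$ correction is obtained to all loops as
a single integral.

The method combines a displacement of the meson field, familiar from
polaron theory \cite{llp}, with a dressing transformation \cite{gs}. The
sum that results has a close analogue in the theory of large spin
impurities and Wilson lines in large representations \cite{ckmr,bgt},
where a semiclassical expansion also collects infinitely many loop orders
in its first correction.

Section 2 contains the derivations. Section 3 considers their meaning and
their scope.

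\section{$L$-Loop Corrections}

The baryons are the states of $N$ quarks that are symmetric in spin and
flavor, with two or three flavors. Let $Q$ stand for any one-body
operator $q^\dagger t\,q$, and let $G^{ia}=q^\dagger\sigma^iT^aq$, with
$\tr\,T^aT^b=\frac12\delta^{ab}$. The tree-level current has the
expansion \cite{djm2}
\begin{equation}
X^{ia}=gG^{ia}+\sum_{n=2}^{n_0}N^{1-n}P_n^{ia}(Q). \label{X}
\end{equation}
Here $n_0$ is arbitrary but fixed, and $P_n$ is a Hermitian polynomial of
degree at most $n$ with $N$-independent coefficients. It transforms like
$G$ under spin, flavor and time reversal. A Greek index will denote a
pair $(i,a)$.

A static baryon couples only to $p$-wave mesons, and the Hamiltonian is
\begin{equation}
H=\sum_{\alpha k}\omega_{\alpha k}a^\dagger_{\alpha k}a_{\alpha k}
+\frac1f\sum_{\alpha k}u_{\alpha k}(a_{\alpha k}+a^\dagger_{\alpha k})X^\alpha
+M+\delta M, \label{H}
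\end{equation}
\[
\sum_k u_{\alpha k}^2F(\omega_{\alpha k})\;\to\;
\int^{\Lambda}\!\frac{d^3k}{(2\pi)^3\,2\omega}\,\frac{{\bf k}^2}{3}\,F(\omega),
\qquad \omega^2={\bf k}^2+m_a^2 .
\]
Isospin is exact. The masses $m_\pi,m_K,m_\eta>0$, the cutoff $\Lambda$
and $\hat f=f/\sqrt N$ do not depend on $N$. A spherical box makes the
number of modes finite. All energy denominators below are sums of meson
energies, so the box can be removed term by term.

The operator $M$ gives the physical mass splittings. It is a real
polynomial in $J^2/N$, $I^2/N$, $1/N$ and the number of strange quarks,
and it is treated by repeated insertion, as in Ref.\ \cite{fhjm}. The
counterterm $\delta M$ keeps the physical masses equal to $M$. The choice
$M=0$ gives the diagrams and the counterterm of Ref.\ \cite{keaton}.

Each combination of spin, isospin and strangeness occurs only once among
the baryons. Each bare state $|B\rangle$ therefore develops, in
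perturbation theory, into a unique normalized eigenstate
$|{\cal B}\rangle$ having positive overlap with $|B\rangle$. The
renormalized current, wavefunction factors included, is
\[
\langle{\cal B}'|X^{ia}|{\cal B}\rangle
=\langle B'|X^{ia}_{\rm ren}|B\rangle,\qquad
X_{\rm ren}=X+\sum_{L\ge1}X_L ,
\]
where $X_L\propto f^{-2L}$ is the $L$-loop correction. Odd powers of
$1/f$ are excluded by the symmetry $a\to-a$, $f\to-f$.

\paragraph{Removing the meson cloud.}
Put $\kappa=u/\omega$ and
$b_{\alpha k}=a_{\alpha k}+\kappa_{\alpha k}X^\alpha/f$. Completing the
square gives $H=\sum\omega\,b^\dagger b+M+\delta M'$, with a redefined
counterterm $\delta M'$. Define
\[
p_\alpha=i\sum_k\kappa_{\alpha k}(a^\dagger_{\alpha k}-a_{\alpha k}),
\qquad S=-\frac if\,p_\alpha X^\alpha ,
\]
and write $\ad_SF=[S,F]$. The $p_\alpha$ commute with each other, so for
any baryon operator $F$
\begin{equation}
\ad_S^nF=(-i/f)^n\,p_{\alpha_1}\cdots p_{\alpha_n}
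[X^{\alpha_1},[\ldots,[X^{\alpha_n},F]\ldots]]. \label{ad}
\end{equation}
Since $[S,a_{\alpha k}]=-\kappa_{\alpha k}X^\alpha/f$, the term of order
$\sqrt N$ in $b$ can be transformed away:
\begin{equation}
e^Sb_{\alpha k}e^{-S}=a_{\alpha k}+\kappa_{\alpha k}{\cal A}^\alpha,
\qquad
{\cal A}^\alpha=\frac1f\sum_{n\ge1}\frac{n}{(n+1)!}\,\ad_S^nX^\alpha .
\label{A}
\end{equation}
The Hamiltonian becomes
\begin{equation}
H'=e^SHe^{-S}=\sum\omega\,(a+\kappa{\cal A})^\dagger(a+\kappa{\cal A})
+e^S(M+\delta M')e^{-S}. \label{Hp}
\end{equation}

A second transformation $e^W$ decouples the meson vacuum $|0\rangle$.
Count $1/f$ and $M$ as first order, and let $H_0=\sum\omega a^\dagger a$.
The $n$th order part of $e^WH'e^{-W}-M$ has the form
$[W_n,H_0]+\delta M'_n+O_n$, where $O_n$ is Hermitian and is known from
the lower orders. Put $O_n$ in normal order, and make two choices:
\begin{itemize}
\item $\delta M'_n$ is minus the part of $O_n$ with no meson operators.
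\item $W_n=W_n^+-(W_n^+)^\dagger$. Here $W_n^+$ consists of the terms of
$O_n$ with creation operators only, each divided by the total energy of
the mesons it creates.
\end{itemize}
Every term that remains has an annihilation operator on its right. Hence
$e^{-S}e^{-W}|B\rangle|0\rangle$ is a normalized eigenstate of $H$, with
the energy prescribed by $M$.

This state also has the correct phase. The construction respects spin,
isospin and strangeness, so $\langle0|e^{-S}e^{-W}|0\rangle$ is a number
on each multiplet. It also respects complex conjugation in the quark
basis, provided $a_{\alpha k}$ is given the same sign under conjugation
as $X^\alpha$. The number is thus a real series beginning with 1, and
\begin{equation}
X_{\rm ren}=\langle0|\,e^We^S\,X\,e^{-S}e^{-W}|0\rangle . \label{ren}
\end{equation}

\paragraph{Counting powers of $N$.}
Only the commutation relations of the $Q$'s have been used. At each
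order, every operator above is a polynomial in the $Q$'s, $1/N$ and the
meson operators. Assign the weight $-1$ to $1/f$, $-2$ to $1/N$, and $0$
to $a$ and $a^\dagger$. The $Q$'s will be weighted in three different
ways:
\begin{itemize}
\item[(a)] For $M=0$: every $Q$ has weight 2.
\item[(b)] For $M=0$, two flavors and $X=gG$: $G$ has weight 3, and the
spin $J$ and isospin $I$ have weight 2.
\item[(c)] For general $M$: the isovector $G^{ia}$ and the number of
$u,d$ quarks have weight 2. The spin and isospin of the $u,d$ quarks have
weight 1, as do the operators that turn $u,d$ into $s$ or back. The
operators $s^\dagger t\,s$ have weight 0.
\end{itemize}
Weights add in a monomial, and $\wt F\le w$ means that $F$ can be written
as a sum of monomials of weight at most $w$. Let $d=3$ in scheme (b) and
$d=2$ otherwise, so that $\wt X\le d$.

In schemes (a) and (b), any two baryon operators satisfy
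\begin{equation}
\wt[F,F']\le\wt F+\wt F'-2. \label{drop}
\end{equation}
It is enough to check this for the generators. In (a) it follows from
$[Q,Q]\sim Q$. In (b) it follows from $[G,G]\sim J,I$ and $[J,G]\sim G$
and $[J,J]\sim J$, with the same relations for $I$. In all three schemes,
\begin{equation}
\wt[X,X]\le2,\qquad \wt[X,[\ldots,[X,X]\ldots]]\le d,\qquad
\wt[X,F]\le\wt F+1. \label{props}
\end{equation}
For (a) and (b) these follow from the relations just listed. For (c) the
first two hold because no weight is larger than in (a). For the third,
note that deleting one $Q$ from a monomial of Eq.\ (\ref{X}) leaves
weight at most 0. Also, a commutator with any generator raises the weight
of $Q$ by at most 1. This could fail only for $Q=s^\dagger t\,s$, but
then the commutator contains $s$ or $s^\dagger$ and has weight at most 1.

By Eqs.\ (\ref{ad}) and (\ref{props}), the first term of ${\cal A}$ has
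weight at most 0, and the $n$th has weight at most $d-n-1$. Furthermore,
$\ad_S$ does not raise the weight of a baryon operator, and $\wt M\le0$
in scheme (c). Thus $\wt H'\le0$ as long as $\wt\,\delta M'\le0$.
Products, normal ordering and division by energies preserve this
property. By induction on the order,
\begin{equation}
\wt W\le0,\qquad \wt\,\delta M'\le0. \label{W}
\end{equation}

The first bound comes from scheme (c). There $\wt(\ad_S^nX)\le2-n$ and
$\wt[W,X]\le1$, so Eq.\ (\ref{ren}) gives $\wt X_L\le1$. Consider baryons
whose spin and strangeness stay fixed as $N\to\infty$; a fixed number of
$Q$'s cannot lead out of this class. On these states the generators of
weight 2 are $\Ord(N)$, those that change strangeness are
$\Ord(\sqrt N)$, and the rest are $\Ord(1)$. A monomial of weight $w$
with $j$ factors of $u,d$ spin or isospin is therefore
$\Ord(N^{(w-j)/2})$. For a strangeness-conserving current, the
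strangeness-changing factors come in pairs, as do the factors of $1/f$.
Then $w-j$ is even, and $w\le1$ forces $w-j\le0$. For these states and
currents,
\begin{equation}
\langle B'|X_L|B\rangle=\Ord(1)
\qquad\mbox{for all $L\ge1$ and at every order in $M$.} \label{bound1}
\end{equation}
The tree-level isovector current is of order $N$, so its corrections are
always suppressed by at least $1/N$.

From now on $M=0$, and schemes (a) and (b) are used. By
Eq.\ (\ref{drop}), the $Q$'s may be treated as commuting variables in the
part of an operator that has the highest weight. To find this part of
$X_{\rm ren}-X$, expand Eq.\ (\ref{ren}) in powers of $\ad_S$. Terms with
three or more powers have weight at most $d-3$.

The term with one power contains $p_\alpha[X^\alpha,X]/f$. Moving
$[X^\alpha,X]$ past $e^{-W}$ changes it by terms of weight at most $-1$.
What is left is proportional to
$\langle0|e^Wp_\alpha e^{-W}|0\rangle$. Because $p_\alpha$ commutes with
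$S$, this is the matrix of $p_\alpha$ between the degenerate eigenstates
of $H$. It vanishes, since
\[
p_\alpha=i\Big[H,\sum_k\frac{\kappa_{\alpha k}}{\omega_{\alpha k}}
(a_{\alpha k}+a^\dagger_{\alpha k})\Big].
\]
Therefore $\wt X_L\le d-2$, and up to terms of lower weight
\begin{equation}
X_{\rm ren}-X=\langle0|e^W[X,e^{-W}]|0\rangle
-\frac{1}{2f^2}\,\Gamma_{\alpha\beta}\,[X^\alpha,[X^\beta,X]],
\label{master}
\end{equation}
where $\Gamma_{\alpha\beta}=\langle0|e^Wp_\alpha p_\beta e^{-W}|0\rangle$.
Only the weight 0 part of $W$ is needed here.

In scheme (a), the weight 0 part of ${\cal A}$ is
\begin{equation}
{\cal A}^\beta=\tfrac12\,p_\alpha C^{\alpha\beta},\qquad
C^{\alpha\beta}=\frac{[X^\alpha,X^\beta]}{if^2}, \label{C}
\end{equation}
with $C$ real and antisymmetric. At this weight the counterterm is only a
constant in $H'$. So $W$ is a power series in $C$, and each factor of $C$
counts as one loop.

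Now conjugate all numerical coefficients, holding $a$, $a^\dagger$ and
$C$ fixed. This reverses $p_\alpha$, and so $W(C)^*=W(-C)$. The quantities
\[
\Gamma_{\alpha\beta}\qquad\mbox{and}\qquad
i\,\langle0|e^W\frac{\partial e^{-W}}{\partial C^{\alpha\beta}}|0\rangle
\]
are real because $e^W$ is unitary, and conjugation takes each to its
value at $-C$. Both are therefore even in $C$. In Eq.\ (\ref{master}) the
first is multiplied by $1/f^2$, and the second by $[X,C^{\alpha\beta}]$.
Either factor adds one loop. The weight 0 part of $X_L$ thus vanishes for
even $L$, and the next possible weight is $-2$. Each $Q$ has norm
$\Ord(N)$, so
\begin{equation}
\|X_L\|=\Ord(1)\quad(L\mbox{ odd}),\qquad
\|X_L\|=\Ord(1/N)\quad(L\mbox{ even}). \label{bound2}
\end{equation}
This holds for the general vertex (\ref{X}) and for all baryons, whatever
their spin. The case $L=2$ is the bound of Ref.\ \cite{keaton}.

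In scheme (b), $\wt X_L\le1$, so a monomial with $r$ factors of $G$ has
$3r\le2L+1$. The substitution $G\to-G$, $f\to-f$ preserves the
commutation relations, $S$ and $W$, and it reverses $X$. Hence $r$ is
odd, and $r\le2\lfloor(L-1)/3\rfloor+1$. For two flavors and baryons of
fixed spin, it follows that
\begin{equation}
\langle B'|X_L|B\rangle=\Ord(N^{1-p}),\qquad
p=L-2\left\lfloor\frac{L-1}{3}\right\rfloor . \label{bound3}
\end{equation}

\paragraph{Evaluating the leading terms.}
Are these bounds reached? Take $X=gG$, the isovector current, and
nonstrange baryons of fixed spin. Let
$h=(u{\downarrow}-d{\uparrow})/\sqrt2$ be the hedgehog state of one
quark, which satisfies $\tau^ah=-\sigma^ah$. The baryons are proportional
to $\int dU\,\psi_B(U)\,(Uh)^{\otimes N}$, where $U$ is an isospin
rotation and $\psi_B$ is a normalized Wigner function \cite{manohar}.

Let $F$ be a polynomial in $Q/N$. Its matrix element between
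$(Uh)^{\otimes N}$ and $(U'h)^{\otimes N}$ is a finite sum of terms
$(\frac12\tr\,U^\dagger U')^{N-r}$, multiplied by smooth functions that
are polynomial in $1/N$. Laplace's method at $U'=\pm U$ gives
\[
\langle B'|F|B\rangle=\int dU\,\psi_{B'}^*\psi_B\,F(Uh)+\Ord(1/N).
\]
Here $F(Uh)$ means that each $Q/N$ is replaced by its one-quark
expectation value in $Uh$. If $F^{ia}$ has spin 1 and isospin 1, then
$F^{ia}(h)\propto\delta^{ia}$, and covariance fixes $F^{ia}(Uh)$. So the
leading correction is a multiple of the tree-level current. The multiple,
$\delta g/g$, can be read off from the 33 component at the point
$Q=N\langle h|t|h\rangle$.

The first term of Eq.\ (\ref{master}) vanishes at this point. It is
linear in the commutators $[G^{33},Q]$, and
$\langle h|[\sigma^3\tau^3,t]|h\rangle=0$ for every $t$ because
$\sigma^3\tau^3h=-h$. For the second term, put $t^{ia}=\sigma^iT^a$ and
let $\xi^\alpha$ be the part of $t^\alpha h$ orthogonal to $h$. Then
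\[
\langle h|[t^\alpha,[t^\beta,t^{33}]]|h\rangle
=-{\rm Re}\,\langle\xi^\alpha|1+\sigma^3\tau^3|\xi^\beta\rangle .
\]
Dividing by the tree value $-gN/2$,
\begin{equation}
\frac{\delta g}{g}=-\frac{g^2}{f^2}\,\Gamma_{\alpha\beta}\,
{\rm Re}\,\langle\xi^\alpha|1+\sigma^3\tau^3|\xi^\beta\rangle . \label{dg}
\end{equation}
The states orthogonal to $h$ are $e_k=\sigma^kh$ and the two spin states
$s_r$ of the strange quark. The operator $1+\sigma^3\tau^3$ equals 2 on
$e_1$ and $e_2$, 0 on $e_3$, and 1 on $s_r$.

It remains to find $\Gamma$, a ground state expectation value for $H'$
with the $Q$'s replaced by numbers. Write $a=(x+iy)/\sqrt2$, so that
$p_\alpha=\sqrt2\sum_k\kappa_{\alpha k}y_{\alpha k}$. Up to a constant,
the first term of Eq.\ (\ref{Hp}) is
\[
\sum\frac\omega2\left[\big(x+\sqrt2\,\kappa{\cal A}(p)\big)^2+y^2\right].
\]
This describes oscillators with coordinates $y$ and momenta $-x$ in a
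magnetic field. Their Euclidean path integral is the free one with the
extra factor
\begin{equation}
\exp\Big(i\int d\tau\,\dot p_\alpha{\cal A}^\alpha(p)\Big). \label{phase}
\end{equation}
The free propagator of $p_\alpha$ is diagonal, and at frequency $\nu$ it
is
\begin{equation}
D_a(\nu)=\sum_k\kappa^2\frac{2\omega}{\nu^2+\omega^2}
=\int^\Lambda\!\frac{d^3k}{(2\pi)^3}\,
\frac{{\bf k}^2/3}{\omega^2(\nu^2+\omega^2)}>0 . \label{D}
\end{equation}
Its integral $\int D_a\,d\nu/2\pi$ is the one-loop integral ${\cal I}_a$
of Ref.\ \cite{keaton}.

\paragraph{Three flavors.}
With ${\cal A}$ given by Eq.\ (\ref{C}), the path integral is Gaussian:
\[
\Gamma=\dnu\big(D^{-1}-\nu C\big)^{-1},\qquad
C^{\alpha\beta}=2\lambda\,{\rm Im}\langle\xi^\alpha|\xi^\beta\rangle,
\qquad \lambda=\frac{Ng^2}{f^2}=\frac{g^2}{\hat f^2}.
\]
Note that $\lambda$ does not depend on $N$. For the pion and the $\eta$,
\[
\xi^{ia}=-\tfrac i2\,\epsilon^{iak}e_k\quad(a=1,2,3),\qquad
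\xi^{k8}=e_k/\sqrt{12}.
\]
The three normalized pion combinations $\epsilon^{iak}/\sqrt2$ have
$\xi=-ie_k/\sqrt2$, and the six symmetric ones have $\xi=0$.

For the kaons, $\xi^{i5}=i\xi^{i4}$ and $\xi^{i7}=i\xi^{i6}$, and
$\sum|\xi\rangle\langle\xi|$ equals $\frac34$ on the strange doublet.
After an orthogonal change of basis, four of the twelve kaon channels
have $\xi=\sqrt{3/8}\,s_r$ or $i\sqrt{3/8}\,s_r$, and the others have
$\xi=0$.

Thus $C$ splits into $2\times2$ blocks with off-diagonal entries $\pm c$.
There are three $\pi\eta$ blocks with $c^2=\lambda^2/6$, and two kaon
blocks with $c^2=9\lambda^2/16$. In a block with propagators $D_1$ and
$D_2$,
\[
\Gamma_{11}=\dnu\frac{D_1}{1+c^2\nu^2D_1D_2},
\]
and $\Gamma_{12}=0$ because its integrand is odd. Equation (\ref{dg})
becomes
\begin{equation}
\boxed{\;
\frac{\delta g}{g}=-\frac{\lambda}{N}\dnu\left[
\frac{2D_\pi+\frac13D_\eta}{1+\frac16\lambda^2\nu^2D_\pi D_\eta}
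+\frac{\frac32D_K}{1+\frac9{16}\lambda^2\nu^2D_K^2}\right]\;}
\label{result}
\end{equation}
with an error of $\Ord(1/N^2)$ at each loop order. Together with the
bounds above, this formula is the central result.

The $L$-loop correction is the term in $\lambda^L$. The first term is
\[
-\frac{g^2}{f^2}\Big(2{\cal I}_\pi+\frac32{\cal I}_K+\frac13{\cal I}_\eta\Big),
\]
which is the value of the known double commutator. There is no two-loop
term, in agreement with Ref.\ \cite{keaton}. The three-loop term is
\begin{equation}
\Big(\frac{\delta g}{g}\Big)_3=\frac{N^2g^6}{f^6}\dnu\nu^2
\left[\frac13D_\pi^2D_\eta+\frac1{18}D_\pi D_\eta^2+\frac{27}{32}D_K^3\right].
\label{three}
\end{equation}
It is positive, and it is of order $1/N$ rather than $1/N^3$. In the same
way, the coefficient of every odd power of $\lambda$ is the integral of a
function of one sign. The correction is therefore exactly of order $1/N$
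for every odd $L$.

\paragraph{Two flavors.}
In this case
\begin{equation}
C^{ia,jb}=\frac{g^2}{f^2}\big(\delta^{ij}\epsilon^{abc}I^c
+\delta^{ab}\epsilon^{ijk}J^k\big), \label{C2}
\end{equation}
which vanishes at the hedgehog point. Equation (\ref{bound3}) confirms
the $1/N^L$ rule for $L\le3$. At $L=4$ it allows terms $G^3/f^8$, while
all other terms have a single $G$ and are smaller. The $G^3$ terms have
weight 1 in scheme (b), so Eq.\ (\ref{dg}) applies to them. We need the
weight 0 part of $H'$ through order $f^{-6}$, at $J=I=0$. It contains two
interactions.

The first comes from the term $\ad_S^2X^\alpha/3f$ in ${\cal A}^\alpha$.
With $t=p_\alpha t^\alpha$ it gives
\[
\dot p_\alpha{\cal A}^\alpha=-\frac{Ng^3}{3f^3}\,
\langle h|[t,[t,\dot t\,]]|h\rangle .
\]
Write $p_{ia}=z_{ia}+\epsilon_{iak}v_k/\sqrt2$ with $z$ symmetric, and
put $R=(\tr\,z){\bf 1}-z$. In the basis $(h,e_k)$,
\[
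t=-\tfrac12\tr\,z+
\begin{pmatrix}0& iv^T/\sqrt2\\ -iv/\sqrt2& R\end{pmatrix},
\qquad
\langle h|[t,[t,\dot t\,]]|h\rangle=v^TR\,\dot v-v^T\dot R\,v .
\]
A total derivative has no effect on $\Gamma$. Dropping one, we find
\begin{equation}
\dot p_\alpha{\cal A}^\alpha=\zeta\,v^T\dot R\,v,\qquad
\zeta=\frac{Ng^3}{2f^3}. \label{cubic}
\end{equation}

The second interaction comes from the counterterm. The first nonzero term
of $\delta M'$ at weight 0 is of order $f^{-4}$. It cancels the Gaussian
vacuum energy $\frac12\int\tr\ln(1-\nu CD)\,d\nu/2\pi$, where $D=D_\pi$.
By Eq.\ (\ref{C2}),
\[
\delta M'_4=-\frac K4\,C^{\alpha\beta}C^{\alpha\beta}
=-\frac{3g^4K}{2f^4}\,(J^2+I^2),\qquad K=\dnu\nu^2D^2 .
\]
At leading weight, conjugation by $e^S$ replaces $J$ by $J+\ad_SJ$, and
likewise for $I$. At the hedgehog point $\ad_SJ^k$ and $\ad_SI^k$ both
equal $Ngv_k/(\sqrt2f)$ up to sign. This produces the potential
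\begin{equation}
-6\zeta^2K\,v^2 . \label{pot}
\end{equation}
There is no counterterm of odd order, and $\delta M'_6$ is only a
constant at the order considered.

The free propagators are
\[
\langle v_kv_l\rangle=\delta_{kl}D,\qquad
\langle R_{kl}R_{mn}\rangle=\big[\delta_{kl}\delta_{mn}
+\tfrac12(\delta_{km}\delta_{ln}+\delta_{kn}\delta_{lm})\big]D .
\]
Two vertices (\ref{cubic}) give $v$ a self-energy. There are four
contractions, and the index sum $l=m$ gives a factor 3. The tadpole graph
vanishes because its $\dot R$ line carries zero frequency. Adding the
potential (\ref{pot}), the self-energy is $12\zeta^2\,\Pi(\nu)$, where
\begin{align*}
\Pi(\nu)&=\int\!\frac{d\nu'}{2\pi}\,\nu'^2D(\nu')\big[D(\nu-\nu')-D(\nu')\big]\\
&=\sum_{kk'}\kappa_k^2\kappa_{k'}^2\,
\frac{2\omega_k^2\,\nu^2}{(\omega_k+\omega_{k'})
\big[\nu^2+(\omega_k+\omega_{k'})^2\big]} .
\end{align*}
The two interactions were found independently, and they cancel at
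$\nu=0$. This is a useful check: a constant $v$ merely shifts the spin of
the baryon, and the energy does not depend on the spin.

Equation (\ref{dg}) now reads
$\delta g/g=-2(g^2/f^2)\langle v_1^2\rangle$, and the self-energy changes
the propagator of $v$ by $-12\zeta^2D^2\Pi$. Therefore
\begin{equation}
\Big(\frac{\delta g}{g}\Big)_4=\frac{6N^2g^8}{f^8}\dnu D(\nu)^2\,\Pi(\nu)
+\Ord(1/N^3). \label{four}
\end{equation}
The integral is positive. The four-loop correction is of order $1/N^2$
rather than $1/N^4$.

\section{Discussion}

What, then, is the expansion parameter? With three flavors there are two,
$1/N$ and $\lambda$, and the number of loops is the power of $\lambda$. A
virtual kaon can scatter from the baryon, or a pion can turn into an
$\eta$, with an amplitude $[X,X]/f^2$ of order one. (Kaon scattering of
this order also underlies the bound state picture of hyperons
\cite{ck}.) Each rescattering adds a loop at no cost in $1/N$. The
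amplitude is odd in the meson frequency, so a single rescattering
integrates to zero. This is why the effect does not show up at two loops.

Since $|\nu|D_a\le{\cal I}_a$, the loop expansion of Eq.\ (\ref{result})
converges when $\lambda{\cal I}_K<4/3$ and
$\lambda^2{\cal I}_\pi{\cal I}_\eta<6$. Its sum is smaller in magnitude
than the one-loop term. With two flavors no summation is needed:
Eq.\ (\ref{bound3}) shows that the correction of relative order $1/N^p$
is complete after $3p-2$ loops.

The failure of the $1/N^L$ rule is not confined to power divergences. If
the integral in Eq.\ (\ref{D}) is dimensionally regularized, then
\[
D(\nu)=\frac{m^3-(m^2+\nu^2)^{3/2}}{12\pi\nu^2}.
\]
At large $|\nu|$, the expansion of $\nu^2D^3$ contains the term
$-\frac{153}{16}m^6/[(12\pi)^3|\nu|]$. Integrating over $|\nu|<\mu$
produces the chiral logarithm
\[
\dnu\nu^2D^3=\frac{17\,m^6}{6144\,\pi^4}\,\log\frac{m^2}{\mu^2}+\ldots
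\]
For equal meson masses it enters Eq.\ (\ref{three}) with the coefficient
$\frac{355}{288}\lambda^3/N$.

The constituent quark picture is limited in the same way. If each quark
were dressed separately, $\delta g/g$ would not depend on $N$ at fixed
$f$. Equations (\ref{three}) and (\ref{four}) grow like $N^2$ at fixed
$f$, so they come from operators that act on three quarks at once. The
agreement with the quark model found in Ref.\ \cite{keaton} does not
extend to all orders.

Finally, the scope of the results should be stated. They hold order by
order for the Hamiltonian (\ref{H}). The explicit coefficients assume
degenerate baryons and the leading vertex, and they refer to nonstrange
external states. It has not been shown that Eq.\ (\ref{bound2}) is
saturated for even $L$, or Eq.\ (\ref{bound3}) beyond four loops. The
chiral Lagrangian also has vertices with several mesons, and the upper
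bounds do not cover them. These vertices cannot restore the $1/N^L$ rule,
however. At order $f^{-2L}$ the non-pole part of the current can contain
$g^{2L+1}$ only if all $2L$ vertices are one-meson vertices, and
Eqs.\ (\ref{result}) and (\ref{four}) give precisely these terms. The
other diagrams have fewer powers of $g$, so they can cancel such a term
only at isolated values of the coupling.

\end{document}
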